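\documentclass[12pt]{article}
\usepackage[letterpaper,text={6.75in,9.25in},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\real}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title{Viscosity-independent attraction to diffusive N-waves in scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beck and Wayne proved that, in similarity variables, solutions of Burgers equation with small viscosity $\mu$ come close to an N-wave in a time $\mathcal{O}(|\log\mu|)$, and they expected the true time scale to be $\mathcal{O}(1)$. This expectation is confirmed in a sharp and global form. For every $m>1/2$, every solution in the weighted space $L^2(m)$ converges exponentially to a single diffusive N-wave, with a rate and a constant that do not depend on $\mu$. The optimal rate is found for each $m$. It is $e^{-\tau/4}$ when $m\ge3/2$ and the positive and negative masses are both nonzero. The subsequent slow motion is described for all time, with an optimal error: both masses decrease at speed $2\mu$ until one of them vanishes. The results hold for general uniformly convex fluxes and, for bounded data and after a delay independent of $\mu$, for every flux with $f''(0)\neq0$.
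\end{abstract}

\section{Introduction}

Two limits compete in a viscous conservation law $u_t+f(u)_x=\mu u_{xx}$ with localized data. If $\mu$ is sent to zero first, the solution approaches an N-wave, which remembers both the positive and the negative mass of the data \cite{Hopf,Lax,Dafermos}. If $t$ is sent to infinity first, it approaches a diffusion wave, which remembers only their difference. For small $\mu$ the two states appear one after the other, and the first survives for a very long time. This is the metastability with which we are concerned.

For Burgers equation the intermediate states are explicit. They are the diffusive N-waves, described for equal masses in \cite[\S4.5]{Whitham} and in general by Kim and Tzavaras \cite{KT}, who also estimated the time of transition to the diffusion wave. Beck and Wayne \cite{BW} identified them with invariant manifolds in the weighted space $L^2(m)$ and proved two theorems in terms of the time $\tau=\log(1+t)$. The first says that, for $m>3/2$ and small $\mu$, a solution is within any prescribed distance of an N-wave at some time $\tau=\mathcal{O}(|\log\mu|)$. The second says that, for $m>5/2$, solutions starting near a diffusive N-wave converge to one, with a constant that may be exponentially large in $1/\mu$. Beck and Wayne expected the first time scale to be $\mathcal{O}(1)$, and they suggested that the picture should extend to other conservation laws.

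The closest later work known to us is that of Rohde and Viorel \cite[\S2.2]{RV}. For Burgers equation with compactly supported data of bounded variation, they bound the $L^1$ distance to the N-wave by $C(t^{-1/2}+\mu^{1/2}t^{1/4})$. For such data this already gives a transient in $L^1$ that is independent of $\mu$. They then use $L^1$ contraction to keep the solution within $C\mu^{1/4}$ of a diffusive N-wave for $t\ge1/\mu$. Sharp asymptotics at fixed viscosity can be found in \cite{KN,Kato}, and inviscid limits with error $\mu|\log\mu|$ on bounded time intervals in \cite{TT}.

In this paper we prove estimates that are uniform in $\mu$ and $\tau$ simultaneously. Every solution in $L^2(m)$, $m>1/2$, stays within $Ce^{-\gamma\tau}$ of one diffusive N-wave for all $\tau\ge0$. Thus the manifold of diffusive N-waves is globally attractive and the transient has length $\mathcal{O}(1)$. We find the optimal $\gamma$, and we follow the drift along the manifold to its end. The flux need not be quadratic, so the equation need not be linearizable.

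The proof works with the primitive of the solution, as in the potential comparison method \cite{Kim}. It passes back to the solution by a one-sided Lipschitz interpolation of the kind used in \cite{NT}. The main step compares the equation with Burgers equation and shows that the non-quadratic part of the flux moves the primitive only by $\mathcal{O}(\mu+e^{-\tau/2})$. A shadowing argument for a scalar map then selects the diffusive N-wave.

The results are stated in \S\ref{S:setup}. In \S\ref{S:lemma} we prove a lemma on diffusive N-waves, and in \S\ref{S:T1}--\S\ref{S:T4} we prove the four theorems in order. Some open questions are collected in \S\ref{S:end}, and the a priori estimates are derived in the appendix.

\section{Set-up and statement of results}\label{S:setup}

\subsection{Equations and scaling variables}

We consider
\begin{equation}\label{E:law}
u_t+f(u)_x=\mu u_{xx},\qquad u|_{t=0}=h,\qquad 0<\mu\le1,
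\end{equation}
where
\begin{equation}\label{E:norm}
f\in C^3(\real),\qquad f(0)=f'(0)=0,\qquad f''(0)=1.
\end{equation}
Any $C^3$ flux with $f''(0)\ne0$ can be put in this form by moving the frame and multiplying $u$ by a constant. Except in Theorem \ref{T4}, we also assume that
\begin{equation}\label{E:convex}
\kappa\le f''\le1/\kappa\quad\text{for some }\kappa>0.
\end{equation}
Burgers equation is the case $f(u)=u^2/2$. With $\tau=\log(1+t)$, $\xi=xe^{-\tau/2}$ and $u=e^{-\tau/2}w(\xi,\tau)$, the equation becomes
\begin{equation}\label{E:w}
w_\tau=\mu w_{\xi\xi}+\tfrac12(\xi w)_\xi-f_\tau(w)_\xi,\qquad f_\tau(w)=e^\tau f(e^{-\tau/2}w).
\end{equation}
The remainder $r_\tau(w)=f_\tau(w)-w^2/2$ satisfies
\begin{equation}\label{E:r}
|r_\tau(w)|\le Ce^{-\tau/2}|w|^3,\qquad |r_\tau'(w)|\le Ce^{-\tau/2}w^2.
\end{equation}

The data belong to the space $L^2(m)$ with norm $\|h\|_{L^2(m)}^2=\int(1+\xi^2)^mh^2\,d\xi$. We take $m>1/2$, which is exactly the range in which $L^2(m)\subset L^1$. We use without comment the standard facts that \eqref{E:law} has a unique solution, which is classical for $t>0$, conserves mass, and does not increase the $L^1$ and $L^\infty$ norms.

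Let $U$ and $W$ be the primitives of $u$ and $w$ that vanish at $-\infty$, so that $W(\xi,\tau)=U(x,t)$. The total, negative and positive masses of $h$ are, in the normalization of \cite{BW},
\[
M=\int h,\qquad p=-2\inf_\xi W(\xi,0),\qquad q=p+2M.
\]
We set
\[
a=m-\tfrac12,\qquad \ell=1+|\log\mu|,\qquad H_\infty(y)=M\mathbf{1}_{y>0}.
\]
Constants never depend on $\mu$ or $\tau$. They may depend on $f$, $m$, an upper bound for $\|h\|_{L^2(m)}$, and the constants in the hypotheses of the statement being proved. The following bounds are proved in the appendix.

\begin{Lemma}\label{L:apriori}
The solution of \eqref{E:w} satisfies:
\begin{enumerate}
\item[(a)] $\|w(\tau)\|_{L^2(m)}\le C$, and hence $|W(y,\tau)-H_\infty(y)|\le C(1+|y|)^{-a}$, for $\tau\ge0$;
\item[(b)] $|w|\le C$ and $w_\xi\le1+Ce^{-\tau/2}$ for $\tau\ge1$;
\item[(c)] $0\le\inf W(\tau)+p/2\le C\mu(\ell+\tau)$ for $\tau\ge0$.
\end{enumerate}
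\end{Lemma}

\subsection{Invariant manifolds}

For a bounded function $H$ and $\tau>0$, put $\lambda=e^{-\tau/2}$, $\nu=1-\lambda^2$ and
\begin{equation}\label{E:B}
\cB_\tau H(\xi)=-2\mu\log\int\frac{e^{-F(\eta)/2\mu}}{\sqrt{4\pi\mu\nu}}\,d\eta,\qquad
F(\eta)=\frac{(\xi-\eta)^2}{2\nu}+H(\eta/\lambda).
\end{equation}
By the Cole--Hopf transformation, $\cB_\tau$ is the flow of Burgers equation in similarity variables, acting on primitives. It preserves order and commutes with adding constants, so it does not increase distances in $L^\infty$. Define
\[
\varphi(\xi)=\frac{e^{-\xi^2/4\mu}}{\sqrt{4\pi\mu}},\qquad
S(\xi)=\int_\xi^\infty\varphi+e^{-M/2\mu}\int_{-\infty}^\xi\varphi,\qquad
\cW_\beta=-2\mu\log(S+\beta\varphi),\quad\beta\ge0.
\]
Then $\cB_\tau\cW_\beta=\cW_{\beta e^{-\tau/2}}$. The fixed point $A_M=\cW_0'$ is the diffusion wave of mass $M$. A \emph{diffusive N-wave} of mass $M$ is a solution of Burgers equation of the form
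\[
w_N=\partial_\xi W_N,\qquad W_N(\tau)=\cW_{be^{-\tau/2}},\qquad b\ge0.
\]
This is the family of \cite{KT,BW}; in the notation of \cite{BW}, $b=-\beta_1/2\mu$.

The inviscid N-wave $N_{p,q}$ equals $\xi$ on $(-\sqrt p,\sqrt q)$ and vanishes elsewhere. Let $p_\infty=\max\{0,-2M\}=p-\min\{p,q\}$ and
\begin{equation}\label{E:P}
P_s(\xi)=\min\left\{\tfrac12\xi_+^2,\ M+\tfrac12\xi_-^2,\ \tfrac12(\xi^2-s)\right\},
\end{equation}
where $\xi_\pm$ are the positive and negative parts of $\xi$. For $s\ge p_\infty$ this is the primitive of $N_{s,s+2M}$, and its minimum is $-s/2$. For $s\le p_\infty$ it equals $P_{p_\infty}$. The next lemma is a quantitative form of \cite[Lemma 2.1]{BW}.

\begin{Lemma}\label{L:N}
Suppose $\|\cW_\beta\|_\infty\le C$. Let $z=\cW_\beta'$ and $s=\max\{4\mu\log\beta,p_\infty\}$. Then $|z|\le C$ and $s\le C$, and there is a constant $L_0\ge8$ such that
\begin{equation}\label{E:Ntail}
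|z|+|z'|\le e^{-\xi^2/8\mu},\qquad|\cW_\beta-H_\infty|\le\mu e^{-|\xi|}\qquad\text{for }|\xi|\ge L_0.
\end{equation}
Moreover, $\|\cW_\beta-P_s\|_\infty\le C\mu\ell$ and $\|z-N_{s,s+2M}\|_{L^2(m)}\le C\sqrt{\mu\ell}$.
\end{Lemma}

\subsection{Statement of main results}

Two exponents occur:
\[
\gamma_0=\frac{a}{4(a+1)}=\frac{2m-1}{4(2m+1)},\qquad
\gamma_1=\frac{\min\{a,1\}}4=\min\left\{\frac{2m-1}8,\frac14\right\}.
\]
In Theorems \ref{T1} and \ref{T2} one may always take $\gamma=\gamma_0$. If $p,q>0$ one may take $\gamma=\gamma_1$, and the constants then depend also on a positive lower bound for $\min\{p,q\}$.

\begin{Theorem}[The Initial Transient and Global Attractivity]\label{T1}
Let $m>1/2$ and $h\in L^2(m)$. For each $\mu\in(0,1]$ there is a diffusive N-wave $w_N$ of mass $M$ such that
\begin{equation}\label{E:T1}
\|w(\tau)-w_N(\tau)\|_{L^2(m)}\le Ce^{-\gamma\tau}\qquad\text{for all }\tau\ge0,
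\end{equation}
with $C$ independent of $\mu$.
\end{Theorem}

\begin{Theorem}[The Slow Drift]\label{T2}
Let $m>1/2$ and $h\in L^2(m)$, and set
\[
p(\tau)=p-\min\{2\mu\tau,p,q\},\qquad q(\tau)=q-\min\{2\mu\tau,p,q\}.
\]
Then, for all $\mu\in(0,1]$ and $\tau\ge0$,
\begin{align}
\|w(\tau)-N_{p(\tau),q(\tau)}\|_{L^2(m)}&\le C\big(e^{-\gamma\tau}+\sqrt{\mu\ell}\big),\label{E:T2}\\
\|w(\tau)-N_{p(\tau),q(\tau)}\|_{L^1}&\le C\big(e^{-2\gamma\tau}+\mu\ell\big).\label{E:T2b}
\end{align}
\end{Theorem}

The N-wave $N_{p(\tau),q(\tau)}$ differs from $N_{p,q}$ by at most $2\mu\tau$ in $L^1$ and $C\sqrt{\mu\tau}$ in $L^2(m)$. Hence, for $0<\delta<1$ and $\mu\ell\le c\delta^2$,
\[
\|w(\tau)-N_{p,q}\|_{L^2(m)}\le\delta\qquad\text{whenever}\qquad\gamma^{-1}\log(C/\delta)\le\tau\le c\delta^2/\mu.
\]
This is the first theorem of \cite{BW} with a time independent of $\mu$.

Theorem \ref{T2} also gives the lifetime of the metastable state. As $\mu\to0$, $w(s/\mu)$ converges to $N_{p-2s,q-2s}$ for $0<s\le\min\{p,q\}/2$, and it reaches the limit of $A_M$ only at the end of this interval. The lifetime is therefore asymptotic to $\tau=\min\{p,q\}/2\mu$, whatever the flux.

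\begin{Remark}
Suppose that $p,q>0$ and $m\ge3/2$. In the original variables, and for $t\ge2$, the $L^1$ distance to the N-wave with fixed masses is at most $C(t^{-1/2}+\mu\log(t/\mu))$. The distance to the diffusive N-wave is at most $Ct^{-1/4}$. These replace the bounds $C(t^{-1/2}+\mu^{1/2}t^{1/4})$ and $C\mu^{1/4}$ of \cite{RV}.
\end{Remark}

\begin{Theorem}[Optimality]\label{T3}
Let $m>1/2$ and $f(u)=u^2/2$.
\begin{enumerate}
\item[(a)] If $\gamma>\gamma_0$, there is an $h\in L^2(m)$ for which none of \eqref{E:T1}, \eqref{E:T2}, \eqref{E:T2b} holds with $C$ independent of $\mu$, however $w_N$ is chosen.
\item[(b)] If $\gamma>\gamma_1$, there is such an $h$ with $p,q>0$.
\item[(c)] For every $h\in L^2(m)$ with $M\ne0$ and all small $\mu$, the left sides of \eqref{E:T2} and \eqref{E:T2b} have limits as $\tau\to\infty$ that are at least $c\sqrt{\mu\ell}$ and $c\mu\ell$, respectively, where $c=c(M)>0$.
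\end{enumerate}
\end{Theorem}

For fixed $\mu$, the local theorem of \cite{BW} gives the faster rate $e^{-\tau}$. By Theorem \ref{T3}, no global estimate with that rate can be uniform in $\mu$. Our last result removes the convexity assumption.

\begin{Theorem}[Nonconvex Fluxes]\label{T4}
Assume only \eqref{E:norm}, and let $m>1/2$ and $h\in L^2(m)\cap L^\infty$. There is a time $\tau_0$, independent of $\mu$, such that Theorems \ref{T1} and \ref{T2} hold for $w(\tau_0+\cdot)$, with $p$ and $q$ computed from $w(\tau_0)$. Here $\tau_0$ and the constants may depend also on a bound for $\|h\|_\infty$.
\end{Theorem}

\section{Proof of Lemma \ref{L:N}}\label{S:lemma}

We begin with an interpolation inequality that will be used several times.

\begin{Lemma}\label{L:interp}
Let $V_0,V_1$ be functions on $\real$ with $\|V_i\|_\infty\le C$ and $V_i''\le C$ in the sense of distributions. Then $|V_i'|\le C$, and for each $L$,
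\[
\int_{-L}^L(V_1'-V_0')^2\,d\xi\le C_L\|V_1-V_0\|_\infty.
\]
\end{Lemma}

\begin{proof}
If $V''\le A$, then $V(\xi-V'(\xi)/A)\le V(\xi)-V'(\xi)^2/2A$, so
\begin{equation}\label{E:semi}
(V')^2\le4A\|V\|_\infty.
\end{equation}
Since $A\xi-V'$ is monotone, the variation of $V_i'$ on $[-L,L]$ is at most $C_L$. One integration by parts gives the result.
\end{proof}

We turn to Lemma \ref{L:N}. Let $\Phi=S+\beta\varphi$. The function $e^{\xi^2/4\mu}\Phi$ is the Laplace transform of a positive measure, so it is log-convex. Hence $z'\le1$, and $|z|\le C$ by \eqref{E:semi}. The bound on $\cW_\beta(0)$ gives $\beta\le e^{C/\mu}$, so $s\le C$. Next,
\[
z=-2\mu\Phi'/\Phi,\qquad z'=-2\mu\Phi''/\Phi+z^2/2\mu,
\]
where $\Phi\ge e^{-|M|/2\mu}$ and $|\Phi'|+|\Phi''|\le e^{C/\mu}(1+\xi^2)e^{-\xi^2/4\mu}$. This gives the first part of \eqref{E:Ntail} for large $L_0$, and the second follows by integration.

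Fix $L\ge L_0$ so that $[-L,L]$ contains the support of $N_{s,s+2M}$. For $|\xi|\le L$,
\[
c\sqrt\mu\,e^{-\xi_+^2/4\mu}\le\int_\xi^\infty\varphi\le e^{-\xi_+^2/4\mu},
\]
where the lower bound comes from integrating over $[\xi_+,\xi_++\mu]$. Thus, after applying $-2\mu\log$, the three terms of $\Phi$ agree to within $C\mu\ell$ with the three terms in \eqref{E:P}, taken with $4\mu\log\beta$ in place of $s$. Therefore $|\cW_\beta-P_s|\le C\mu\ell$ on $[-L,L]$. Outside this interval the same bound follows from \eqref{E:Ntail}. Since $P_s''\le1$, the $L^2(m)$ estimate follows from Lemma \ref{L:interp} on $[-L,L]$ and from \eqref{E:Ntail} elsewhere. \hfill$\Box$

\section{Proof of Theorem \ref{T1}}\label{S:T1}

We first prove that, for a suitable diffusive N-wave,
\begin{equation}\label{E:prim}
\|W(\tau)-W_N(\tau)\|_\infty\le C\epsilon(\tau),\qquad\epsilon(\tau)=e^{-2\gamma\tau}+\sqrt\mu\,e^{-\gamma\tau},
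\end{equation}
and then deduce \eqref{E:T1}. The whole argument is run first with $\gamma=\gamma_0$ and then with $\gamma=\gamma_1$, because the second case uses the first. In both cases $\gamma\le1/4$ and $2\gamma\le a/2$.

\subsection{Comparison with Burgers equation}

Let $\langle\cdot\rangle$ denote the mean for the probability measure $\pi$ whose density is proportional to $e^{-F(\eta)/2\mu}$, with $F$ as in \eqref{E:B}. Differentiating \eqref{E:B} gives
\begin{equation}\label{E:der}
\partial_\xi\cB_\tau H=\frac{\langle\xi-\eta\rangle}{\nu},\qquad
\partial_\xi^2\cB_\tau H=\frac1\nu-\frac{\operatorname{Var}\eta}{2\mu\nu^2}.
\end{equation}
If $\|H\|_\infty\le C$, then $\langle e^{(\xi-\eta)^2/8\mu\nu}\rangle\le\sqrt2\,e^{\|H\|_\infty/\mu}$, and Jensen's inequality yields
\begin{equation}\label{E:mom}
\langle(\xi-\eta)^2\rangle\le C\nu.
\end{equation}

\begin{Lemma}\label{L:flux}
For $1\le\sigma\le\tau$,
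\[
\|W(\tau)-\cB_{\tau-\sigma}W(\sigma)\|_\infty\le C(\mu e^{-\sigma/2}+e^{-\tau/2}).
\]
\end{Lemma}

\begin{proof}
At time $s$, the function $\Phi=e^{-W/2\mu}$ satisfies $\Phi_s=\mu\Phi_{\xi\xi}+\frac12\xi\Phi_\xi+r_s(w)\Phi/2\mu$. By Duhamel's formula,
\[
\partial_s\big[\cB_{\tau-s}W(s)\big](\xi)=-\big\langle r_s(w(\eta/\lambda,s))\big\rangle,
\]
where now $\lambda=e^{-(\tau-s)/2}$ and $H=W(s)$. We claim that
\begin{equation}\label{E:claim}
\langle w(\eta/\lambda,s)^2\rangle\le C(\mu+\lambda^2).
\end{equation}
If $\tau-s\le1$, this holds because $|w|\le C$. Otherwise $\nu\ge1/2$. An integration by parts and the one-sided bound in Lemma \ref{L:apriori}(b) then give
\[
\langle(F')^2\rangle=2\mu\langle F''\rangle\le C\mu\lambda^{-2}.
\]
Since $w(\eta/\lambda,s)=\lambda F'(\eta)+\lambda(\xi-\eta)/\nu$, the claim follows from \eqref{E:mom}. By \eqref{E:r}, \eqref{E:claim} and $|w|\le C$, the norm in the lemma is at most $C\int_\sigma^\tau e^{-s/2}(\mu+e^{-(\tau-s)})\,ds$.
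\end{proof}

We also need a smoothing estimate that loses only a factor $\mu^{-1/2}$.

\begin{Lemma}\label{L:smooth}
If $\|H_0\|_\infty,\|H_1\|_\infty\le C$, then
\[
\|\partial_\xi(\cB_1H_1-\cB_1H_0)\|_{L^2(-L,L)}\le C_L\,\mu^{-1/2}\|H_1-H_0\|_\infty.
\]
\end{Lemma}

\begin{proof}
Let $V=H_1-H_0$ and $z_s=\partial_\xi\cB_1(H_0+sV)$ for $0\le s\le1$. Then $\partial_sz_s$ is the covariance of $\eta$ and $V(\eta/\lambda)$, divided by $2\mu\nu$. By the Cauchy--Schwarz inequality and \eqref{E:der},
\[
|\partial_sz_s|^2\le\frac{\|V\|_\infty^2}{4\mu^2\nu^2}\operatorname{Var}\eta=\frac{\|V\|_\infty^2}{2\mu}\Big(\frac1\nu-\partial_\xi z_s\Big).
\]
Integrate over $[-L,L]$, using $|z_s|\le C$ from \eqref{E:mom}, and then integrate in $s$.
\end{proof}

\subsection{The distance to the manifold}

Write $\dist(H)=\inf_{\beta\ge0}\|H-\cW_\beta\|_\infty$.

\begin{Lemma}\label{L:relax}
Let $|H(y)-H_\infty(y)|\le C(1+|y|)^{-a}$ and $\tau\ge1$. Then $\dist(\cB_\tau H)\le Ce^{-2\gamma_0\tau}$. The bound improves to $Ce^{-2\gamma_1\tau}$ in each of the following cases:
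\begin{enumerate}
\item[(i)] $\tau\le\mu^{-1/2}$, $|H'|\le C$, and $\inf H\le\min\{0,M\}-c_1$ for a constant $c_1>0$;
\item[(ii)] $|H(y)-H_\infty(y)|\le\mu(e^{-|y|}+\tau^{-1}|y|^{-a})$ for $|y|\ge L_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use the Gibbs--Bogoliubov inequality, which is a consequence of Jensen's. If $\mathcal{F}_i=-2\mu\log\int e^{-F_i/2\mu}d\eta$ and $\langle\cdot\rangle_i$ are the corresponding means, it gives
\begin{equation}\label{E:GB}
|\mathcal{F}_1-\mathcal{F}_0|\le\max_{i=0,1}\langle|F_1-F_0|\rangle_i.
\end{equation}
For $1\le R\le1/\lambda$, let $H^R$ equal $H$ on $[-R,R]$ and $H_\infty$ elsewhere. We first show that
\begin{equation}\label{E:trunc}
\dist(\cB_\tau H^R)\le CR\lambda.
\end{equation}
Put $\varrho=R\lambda$ and $J(\eta)=\operatorname{sgn}(\eta)(|\eta|-\varrho)_+$, and take
\[
F_0=\frac{(\xi-\eta)^2}{2\nu}+\mu\log\nu+H^R(\eta/\lambda),\qquad
F_1=\frac{(\xi-J(\eta))^2}2+H^R(\eta/\lambda).
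\]
The map $J$ collapses $[-\varrho,\varrho]$ to a point. Hence, up to the same additive constant, $\mathcal{F}_0=\cB_\tau H^R(\xi)$ and $\mathcal{F}_1=\cW_\beta(\xi)$, where $\beta=\int_{-\varrho}^\varrho e^{-H(\eta/\lambda)/2\mu}d\eta$. Since $|J(\eta)-\eta|\le\varrho\le1$ and $1-\nu\le\varrho$, we have
\[
|F_1-F_0|\le C\varrho\big(1+(\xi-\eta)^2\big).
\]
The mean $\langle(\xi-\eta)^2\rangle_0$ is bounded by \eqref{E:mom}. So is $\langle(\xi-\eta)^2\rangle_1$, by the same argument, because $\langle e^{(\xi-J(\eta))^2/8\mu}\rangle_1\le e^{C/\mu}$. Thus \eqref{E:GB} proves \eqref{E:trunc}.

We have $\|H-H^R\|_\infty\le CR^{-a}$. The choice $R=\lambda^{-1/(a+1)}$ therefore gives the bound $C\lambda^{a/(a+1)}=Ce^{-2\gamma_0\tau}$.

In cases (i) and (ii), $R$ will be a constant. We may assume $R\lambda\le1$, since the assertion is trivial for bounded $\tau$. By \eqref{E:GB} and \eqref{E:trunc}, it suffices to prove
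\begin{equation}\label{E:goal}
\big\langle|H-H^R|(\eta/\lambda)\big\rangle\le C\lambda^{\min\{a,1\}}
\end{equation}
for all $\xi$, with $\pi$ built from either $H$ or $H^R$. Fix $L$ so large that, for $|\xi|\ge L$, the density of $\pi$ on $[-1,1]$ is at most
\begin{equation}\label{E:far}
(4\pi\mu\nu)^{-1/2}e^{C/\mu}e^{-(L-1)^2/4\mu}\le e^{-1/\mu}.
\end{equation}

In case (i), choose $R$ so that $|H-H_\infty|\le c_1/4$ for $|y|\ge R-1$. There is an interval $I\subset[-R,R]$ of length $c$ on which $H\le\min\{0,M\}-3c_1/4$. Let $D=\{R\lambda<|\eta|\le\delta\}$, with $\delta<1$ a small constant. For $|\xi|\le L$, $\eta\in D$ and $\eta'\in\lambda I$,
\[
F(\eta)-F(\eta')\ge c_1/2-C\delta\ge c_1/4.
\]
Together with \eqref{E:far}, this gives $\pi(D)\le C\lambda^{-1}e^{-c/\mu}$ for all $\xi$. This is at most $C\lambda$, because $\lambda^{-2}\le e^{1/\sqrt\mu}$. Outside $D$ we have $|H-H^R|(\eta/\lambda)\le C\lambda^a$, and \eqref{E:goal} follows.

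In case (ii), take $R=L_0$. If $|\xi|\le L$ and $R\lambda<|\eta|\le1$, then $F$ varies by at most $C\mu$ on the interval of length $\mu$ that starts at $\eta$ and points away from the origin. The density of $\pi$ at $\eta$ is therefore at most $C/\mu$. By \eqref{E:far} the same holds for $|\xi|\ge L$. Hence the left side of \eqref{E:goal} is at most
\[
C\lambda\int_1^{1/\lambda}(e^{-y}+\tau^{-1}y^{-a})\,dy+C\lambda^a\le C\lambda^{\min\{a,1\}},
\]
where we used $\log(1/\lambda)=\tau/2$.
\end{proof}

\begin{Lemma}\label{L:dist}
For all $\tau\ge0$, $\dist(W(\tau))\le C\epsilon(\tau)$.
\end{Lemma}

\begin{proof}
Since $W$ is bounded, we may assume that $\tau$ exceeds any given constant. Define $\sigma$ by
\[
e^{\sigma-1}=\max\{1,\mu e^{2\gamma\tau}\}.
\]
Then $1\le\sigma\le1+\tau/2\le\tau-1$, and
\[
\mu e^{-\sigma/2}\le\sqrt\mu\,e^{-\gamma\tau},\qquad e^{-\tau/2}\le e^{-2\gamma\tau},\qquad
e^{-2\gamma(\tau-\sigma)}\le e^{-2\gamma\tau}e^{\sigma/2}\le C\epsilon(\tau).
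\]
By Lemma \ref{L:flux}, it is enough to show that $\dist(\cB_{\tau-\sigma}W(\sigma))\le Ce^{-2\gamma(\tau-\sigma)}$. For $\gamma=\gamma_0$ this follows from Lemmas \ref{L:apriori}(a) and \ref{L:relax}.

Let $\gamma=\gamma_1$. If $\tau\le\mu^{-1/2}$, then $\mu$ is small, and Lemma \ref{L:apriori}(c) gives
\[
\inf W(\sigma)\le-\tfrac12p+C\sqrt\mu\le\min\{0,M\}-\tfrac14\min\{p,q\}.
\]
So case (i) of Lemma \ref{L:relax} applies.

If $\tau>\mu^{-1/2}$, we use \eqref{E:T1} with the exponent $\gamma_0$. With \eqref{E:Ntail} and the Cauchy--Schwarz inequality, it gives
\[
|W(y,\sigma)-H_\infty(y)|\le\mu e^{-|y|}+Ce^{-\gamma_0\sigma}|y|^{-a}\qquad\text{for }|y|\ge L_0.
\]
Since $e^\sigma\ge\tau^{-2}e^{2\gamma_1\tau}$, we have $Ce^{-\gamma_0\sigma}\le\tau^{-3}\le\mu/\tau$ for large $\tau$. So case (ii) applies.
\end{proof}

\subsection{Selecting the diffusive N-wave}

Let $\Lambda=\sup\varphi/S$ and $x(\beta)=\log(1+\Lambda\beta)$. The function $\log\frac{1+\beta y}{1+\beta'y}$ is monotone in $y\ge0$ and vanishes at $0$. Therefore
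\[
\|\cW_\beta-\cW_{\beta'}\|_\infty=2\mu\,|x(\beta)-x(\beta')|.
\]
For $M=0$, $x$ is the Reynolds number of the N-wave used in \cite{Whitham}. In this coordinate $\cB_1$ acts as the increasing bijection
\[
\Psi(x)=\log\big(1+e^{-1/2}(e^x-1)\big)
\]
of $[0,\infty)$. We have $1/\Psi'(x)=1+(e^{1/2}-1)e^{-x}$, and $x-\Psi(x)$ increases from $0$ to $1/2$.

For each integer $n\ge1$, use Lemma \ref{L:dist} to choose $\beta_n$ with $\|W(n)-\cW_{\beta_n}\|_\infty\le C\epsilon(n)$, and put $x_n=x(\beta_n)$. By Lemma \ref{L:flux},
\[
|x_{n+1}-\Psi(x_n)|\le\delta_n:=C_1\epsilon(n)/\mu,
\]
where we may take $C_1\ge1$. The sequence $\delta_n$ decreases, and $\sum_{j\ge n}\delta_j\le C\delta_n$. We will find an exact orbit $X_n$ of $\Psi$ for which $d_n=|X_n-x_n|\le C\delta_n$.

Fix $x_*>0$ such that $\Psi'\le e^{-3/8}$ on $[0,x_*]$, and let $2c_*=x_*-\Psi(x_*)$. Then $c_*\le1/4$, and $x_*\ge4c_*$ because $\Psi'>1/2$. Let $n_0$ be the first index with $\delta_{n_0}\le c_*$. For $n\ge n_0$,
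\[
x_n>x_*\ \Longrightarrow\ x_{n+1}\le x_n-c_*,\qquad\qquad x_n\le x_*\ \Longrightarrow\ x_{n+1}\le x_*.
\]
Hence there is a first index $n_1\ge n_0$ with $x_{n_1}\le x_*$. Let $X_n$ be the orbit with $X_{n_1}=x_{n_1}$. We consider three ranges of $n$.

For $n\ge n_1$, both sequences lie in $[0,x_*]$, so $d_{n+1}\le e^{-3/8}d_n+\delta_n$. If $j\ge n_0$, then $\epsilon(j)\le\mu$, which implies $\epsilon(j)\le2\sqrt\mu\,e^{-\gamma j}$. Therefore $\delta_j\le2e^{(n-j)/4}\delta_n$ for $n_0\le j\le n$, and summation gives $d_n\le C\delta_n$.

If the range $n_0\le n<n_1$ is not empty, then $X_{n_1}=x_{n_1}\ge\Psi(x_*)-c_*\ge c_*$. Going backward through this range, each sequence increases by at least a fixed $c>0$ at each step. Thus $\min\{x_n,X_n\}\ge c(n_1-n)$, and the formula for $\Psi'$ gives
\[
d_n\le\big(1+e^{-c(n_1-n)}\big)(d_{n+1}+\delta_n).
\]
The product of these factors is bounded, so $d_n\le C\sum_{j\ge n}\delta_j\le C\delta_n$.

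For $n<n_0$ we have $\delta_n>c_*$. Hence $d_n\le d_{n+1}+\delta_n+\frac12\le d_{n+1}+C\delta_n$, and again $d_n\le C\delta_n$.

The orbit has the form $X_n=x(be^{-n/2})$ with $b\ge0$. This defines $W_N$ and proves \eqref{E:prim} at integer times $\tau\ge1$. Lemma \ref{L:flux} extends it to all $\tau\ge1$. It holds for $\tau\le1$ because $\|W_N(\tau)-W_N(1)\|_\infty\le\mu$ there. In particular $W_N$ is bounded, and Lemma \ref{L:N} applies to it.

\subsection{From primitives to the weighted norm}

Let $v=w-w_N$. Both $w$ and $w_N$ are bounded in $L^2(m)$, so we may assume $\tau\ge2$. We first show that, for each $L$,
\begin{equation}\label{E:near}
\|v(\tau)\|_{L^2(-L,L)}\le C_Le^{-\gamma\tau}.
\end{equation}
If $e^{-2\gamma\tau}\ge\mu$, then $\epsilon(\tau)\le2e^{-2\gamma\tau}$, and \eqref{E:near} follows from \eqref{E:prim} and Lemma \ref{L:interp}. Otherwise $\epsilon(\tau-1)\le C\sqrt\mu\,e^{-\gamma\tau}$, and we write
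\[
W(\tau)-W_N(\tau)=\big[W(\tau)-\cB_1W(\tau-1)\big]+\big[\cB_1W(\tau-1)-\cB_1W_N(\tau-1)\big].
\]
The first bracket is at most $Ce^{-\tau/2}$ by Lemma \ref{L:flux}. By \eqref{E:der} and Lemma \ref{L:interp}, its derivative is at most $C_Le^{-\tau/4}$ in $L^2(-L,L)$. By Lemma \ref{L:smooth}, the derivative of the second bracket is at most $C_Le^{-\gamma\tau}$ in the same norm. This proves \eqref{E:near}.

For the far field, let $\omega\ge0$ be a smooth weight that vanishes for $|\xi|\le L_0$ and equals $(1+\xi^2)^m$ for $|\xi|\ge L_0+1$. Let $E=\int\omega v^2$. We apply the energy inequality \eqref{E:energy} of the appendix with $z=w_N$.

By \eqref{E:Ntail}, the expression in braces in \eqref{E:energy} is bounded on bounded sets. Its ratio to $\omega$ tends to $\frac12-m=-a$ as $|\xi|\to\infty$, uniformly in $\mu$ and $\tau$. It is therefore at most $-\frac34a\omega+C\mathbf{1}_{[-L,L]}$ for some constant $L>L_0+1$. The last term of \eqref{E:energy} is at most $\frac18aE+Ce^{-\tau}$. With \eqref{E:near}, we obtain
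\[
E'\le-\tfrac58aE+Ce^{-2\gamma\tau}.
\]
Since $2\gamma\le a/2$, it follows that $E\le Ce^{-2\gamma\tau}$. Together with \eqref{E:near}, this proves Theorem \ref{T1}. \hfill$\Box$

\section{Proof of Theorem \ref{T2}}\label{S:T2}

We first locate the diffusive N-wave on its manifold.

\begin{Lemma}\label{L:locate}
Suppose that a diffusive N-wave satisfies \eqref{E:T1} for some $\gamma>0$. Then, for all $\tau\ge0$,
\[
\|W_N(\tau)-P_{p(\tau)}\|_\infty\le C\mu\ell,\qquad\|w_N(\tau)-N_{p(\tau),q(\tau)}\|_{L^2(m)}\le C\sqrt{\mu\ell}.
\]
\end{Lemma}

\begin{proof}
The hypothesis gives $\|W-W_N\|_\infty\le Ce^{-\gamma\tau}$, so $w_N$ has mass $M$ and $W_N$ is bounded. By Lemma \ref{L:N}, $\|W_N(\tau)-P_{s(\tau)}\|_\infty\le C\mu\ell$, where $s(\tau)=\max\{4\mu\log b-2\mu\tau,p_\infty\}$.

Take $\tau_1=\ell/\gamma$, so that $e^{-\gamma\tau_1}\le\mu$. Comparing infima at time $\tau_1$ and using Lemma \ref{L:apriori}(c), we find $|s(\tau_1)-p|\le C\mu\ell$. Hence $|s(0)-p|\le C\mu\ell$. Now
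\[
s(\tau)=\max\{s(0)-2\mu\tau,p_\infty\},\qquad p(\tau)=\max\{p-2\mu\tau,p_\infty\},
\]
so $|s(\tau)-p(\tau)|\le C\mu\ell$ for all $\tau$. Both estimates now follow from Lemma \ref{L:N} and the explicit forms of $P_s$ and $N_{s,s+2M}$.
\end{proof}

Theorem \ref{T1} and this lemma give \eqref{E:T2}. To prove \eqref{E:T2b}, we may assume $\tau\ge1$. Let $\varepsilon=e^{-2\gamma\tau}+\mu\ell$. By \eqref{E:prim} and the lemma, $\|W(\tau)-P_{p(\tau)}\|_\infty\le C\varepsilon$. Put
\[
\xi_l=-\sqrt{p(\tau)+16\varepsilon},\qquad\xi_r=\sqrt{q(\tau)+16\varepsilon}.
\]
On $[\xi_l,\xi_r]$, the function $W-\frac12(\xi^2-p(\tau))-Ce^{-\tau/2}\xi^2$ is $\mathcal{O}(\varepsilon)$, and it is concave by Lemma \ref{L:apriori}(b). Its total variation there is therefore $\mathcal{O}(\varepsilon)$. It follows that $\int_{\xi_l}^{\xi_r}|w-\xi|\le C\varepsilon$, and hence $\int_{\xi_l}^{\xi_r}|w-N_{p(\tau),q(\tau)}|\le C\varepsilon$.

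To the right of this interval,
\[
\int_{\xi_r}^\infty|w|=M-W(\xi_r,\tau)+2Q(x,t)\le C\varepsilon+2Q(x,t),
\]
where $Q(x,t)=\int_x^\infty u_-(y,t)\,dy$ and $x=\xi_re^{\tau/2}$. The negative part of $u$ satisfies the entropy inequality
\[
(u_-)_t-\big(f(u)\mathbf{1}_{u<0}\big)_x\le\mu(u_-)_{xx}.
\]
Since $f\ge0$, integration gives $Q_t\le\mu Q_{xx}$. By comparison with the heat equation,
\[
Q(x,t)\le\int_{x/2}^\infty|h|+\|h\|_{L^1}e^{-x^2/16\mu t}\le Cx^{-a}+C\mu,
\]
because $x^2/t\ge16\mu\ell$.

It remains to check that $x^{-a}\le C\varepsilon$. If $\gamma=\gamma_0$, this follows from $x\ge e^{(1/2-\gamma_0)\tau}$ and $a(\frac12-\gamma_0)\ge2\gamma_0$. If $\gamma=\gamma_1$ and $q(\tau)\ge q/2$, then $x^{-a}\le Ce^{-a\tau/2}\le C\varepsilon$. If $\gamma=\gamma_1$ and $q(\tau)<q/2$, then $\tau>q/4\mu$, so $x\ge\sqrt\mu\,e^{q/8\mu}$ and $x^{-a}\le C\mu$.

The region $\xi<\xi_l$ is treated by the reflection $u(x)\mapsto-u(-x)$. This replaces $f(u)$ by $f(-u)$ and exchanges $p$ and $q$. \hfill$\Box$

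\section{Proof of Theorem \ref{T3}}\label{S:T3}

By Lemma \ref{L:locate}, \eqref{E:T1} implies \eqref{E:T2} with the same $\gamma$. For parts (a) and (b), it therefore suffices to contradict \eqref{E:T2} and \eqref{E:T2b}. Either of these implies, by Fatou's lemma as $\mu\to0$ with $\tau$ fixed, that the set
\[
\Omega_\tau=\Big\{\xi:\ \liminf_{\mu\to0}|w(\xi,\tau)-N_{p,q}(\xi)|\ge\tfrac12\Big\}
\]
has measure at most $Ce^{-2\gamma\tau}=C\lambda^{4\gamma}$.

For Burgers equation $W(\tau)=\cB_\tau H$, where $H$ is the primitive of $h$. So $w=\langle\xi-\eta\rangle/\nu$, and by Laplace's method $\pi$ concentrates on the minimizers of $F$ as $\mu\to0$. In both examples below, $h\in L^2(m)$ because $\alpha>a$, and $\lambda$ is taken small.

For (a), choose $\alpha>a$ with $\vartheta=\alpha/(\alpha+1)<4\gamma$. Let $H(y)=|y|^{-\alpha}$ for $y\le-1$ and $H(y)=1$ for $y\ge-1$. Then $p=0$ and $q=2$. Suppose that $\xi\ge1$ and $2-2\lambda^\vartheta<\xi^2<2$. For $\eta=-\lambda y$ with $y\ge1$,
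\[
F(\eta)\ge\tfrac12\xi^2+\lambda y+y^{-\alpha}\ge\tfrac12\xi^2+\lambda^\vartheta>1.
\]
For $\eta\ge-\lambda$ we have $F(\eta)=1+(\xi-\eta)^2/2\nu$. The only minimizer is thus $\eta=\xi$. Hence $w(\xi,\tau)\to0$, while $N_{0,2}(\xi)\ge1$. So $|\Omega_\tau|\ge c\lambda^\vartheta$, which is a contradiction for small $\lambda$.

For (b), choose $\alpha>a$ with $\vartheta=\min\{\alpha,1\}<4\gamma$. Let $H$ be a Lipschitz function that vanishes for $y\le-1$, equals $y^{-\alpha}$ for $y\ge2$, and has minimum $H(1)=-1/2$. Then $p=q=1$. Suppose that $1<\xi<1+\lambda^\vartheta/7$. We compare
\[
F(\lambda)=\frac{(\xi-\lambda)^2}{2(1-\lambda^2)}-\frac12
\]
with the values of $F$ on $\eta\ge2\lambda$. If $\alpha\ge1$, then $F(\lambda)<0$, while those values are positive. If $\alpha<1$, then $F(\lambda)\le2\lambda^\alpha/7$, while those values are at least $\min\{1/2,(\lambda/3)^\alpha\}$, as one sees by separating $\eta\ge3$ from $\eta<3$. In either case every minimizer satisfies $\eta<2\lambda$. Hence $\liminf w(\xi,\tau)\ge1/2$, while $N_{1,1}(\xi)=0$. Again $|\Omega_\tau|\ge c\lambda^\vartheta$, a contradiction.

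For (c), we may assume $M>0$ by reflection. By Theorem \ref{T1}, $w(\tau)\to A_M$ in $L^2(m)$, and $N_{p(\tau),q(\tau)}=N_{0,2M}$ for large $\tau$. Since $S\ge e^{-M/2\mu}$,
\[
0\le A_M(\xi)\le\sqrt{\mu/\pi}\;e^{(2M-\xi^2)/4\mu}.
\]
Therefore $A_M\le\mu^{1/4}$ on the interval of positive $\xi$ with $2M-\mu|\log\mu|<\xi^2<2M$. This interval has length at least $c\mu\ell$, and $N_{0,2M}\ge\sqrt M$ on it when $\mu$ is small. \hfill$\Box$

\section{Proof of Theorem \ref{T4}}\label{S:T4}

The point is that the solution enters the region where $f$ is convex in a time independent of $\mu$. The proof is a maximum principle argument of Bernstein type.

\begin{Lemma}\label{L:decay}
Assume \eqref{E:norm}, and let $\|h\|_{L^1},\|h\|_\infty\le K$. For each $B>0$ there is a time $t_B>0$, depending only on $f$, $K$ and $B$, such that $|u|\le B$ for all $t\ge t_B$ and all $\mu\in(0,1]$.
\end{Lemma}

\begin{proof}
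By reflection it suffices to bound $u$ from above. Let $B_*\le K$ be the infimum of the levels $B>0$ for which the upper bound holds, and suppose that $B_*>0$.

The function $g(u)=f(u)/u$ is not constant on $(0,B_*]$, because $f''(0)\ne0$. So there are $k'\in(0,B_*)$ and a sign $\varsigma=\pm1$ with $\varsigma g(k')<\varsigma g(B_*)$. Choose a small $s>0$ and a number $c_2$ such that
\[
D(u)=\varsigma g(u)+s/u-c_2
\]
satisfies $D(k')<0<D(B_*)$. Let $k$ be the largest zero of $D$ in $(k',B_*)$, and choose $B>B_*$ with $D>0$ on $(k,B]$. The function $\Theta(u)=-\int_u^Bdy/D(y)$ is increasing and nonpositive on $(k,B]$, and it tends to $-\infty$ as $u\downarrow k$.

For $t\ge t_B$ we have $u\le B$. On the set where $u>k$, consider
\[
Z=\mu\Theta(u)-\varsigma U+\tfrac12s(t-t_B).
\]
Using $U_t=\mu u_x-f(u)$, we compute
\[
Z_t+f'(u)Z_x-\mu Z_{xx}=\frac{D'(u)}{D(u)^2}\,\mu^2u_x^2-\varsigma\big(uf'(u)-f(u)\big)+\frac s2.
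\]
Where $Z_x=0$ we have $\mu u_x=\varsigma uD(u)$. Since $u^2D'=\varsigma(uf'-f)-s$, the right side equals $-s/2<0$ at such points.

On bounded time intervals the set $\{u>k\}$ is bounded, and $Z\to-\infty$ as $u\downarrow k$. The maximum principle therefore gives $Z\le\sup Z(t_B)\le K$. Hence
\[
\mu\Theta(u)\le2K-\tfrac12s(t-t_B).
\]
Once the right side is negative it also bounds $\Theta(u)$, because $\mu\le1$. Thus $u\le(k+B_*)/2<B_*$ after a time that depends only on $f$ and $K$. This contradicts the definition of $B_*$.
\end{proof}

Choose $B$ so that $\frac12\le f''\le2$ on $[-2B,2B]$, and let $\tau_0=\log(1+t_B)$. On $[0,\tau_0]$ the solution $w$ is bounded, and $|f''|$ is bounded on the range of $u$. Inequality \eqref{E:energy} with $z=0$, which uses nothing more, then gives $\|w(\tau_0)\|_{L^2(m)}\le C$.

After time $\tau_0$ we may replace $f$ by a flux $\tilde f$ that agrees with it on $[-B,B]$ and satisfies \eqref{E:norm} and \eqref{E:convex}. Then $w(\tau_0+\cdot)$ solves \eqref{E:w} with $\tilde f_{\tau_0}$ in place of $f$. This flux also satisfies \eqref{E:norm} and \eqref{E:convex}, so Theorems \ref{T1} and \ref{T2} apply. \hfill$\Box$

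\section{Concluding remarks}\label{S:end}

The metastable motion depends on the flux only through $f''(0)$ and the two masses that survive the initial transient. For a nonconvex flux we have not expressed these masses in terms of the data. The examples showing that the exponents are optimal are given only for Burgers equation.

Although \eqref{E:law} need not be linearizable, the proof still uses the Cole--Hopf formula for the limiting equation, together with the maximum principle. It therefore does not apply to systems, or to the two-dimensional Navier--Stokes problem raised in \cite{BW}.

\section{Appendix}

We first derive the energy inequality, which is a weighted relative entropy computation. Let $z$ be either $0$ or a diffusive N-wave, and let $v=w-z$. Then
\[
v_\tau=\mu v_{\xi\xi}+\tfrac12(\xi v)_\xi-\partial_\xi[G(v,z)]-r_\tau'(z)z_\xi,\qquad G(v,z)=f_\tau(z+v)-f_\tau(z).
\]
With $\Gamma(v,z)=\int_0^vG(y,z)\,dy$, we have $v\,\partial_\xi[G]=\partial_\xi[vG-\Gamma]+z_\xi\Gamma_z$. The bound on $|f''|$ gives
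\[
|vG-\Gamma|\le C(|w|+|z|)v^2,\qquad|\Gamma_z|\le Cv^2.
\]
Multiply the equation by $2\omega v$, where $\omega\ge0$ is a smooth weight, and integrate by parts. Using \eqref{E:r}, we obtain
\begin{equation}\label{E:energy}
\begin{split}
\frac d{d\tau}\int\omega v^2\le{}&\int\Big\{\mu\omega''+\tfrac12(\omega-\xi\omega')+C(\|w\|_\infty+\|z\|_\infty)|\omega'|+C|z_\xi|\omega\Big\}v^2\\
&+Ce^{-\tau/2}\int\omega z^2|z_\xi||v|.
\end{split}
\end{equation}
This computation and the maximum principles below are justified by first taking $h\in C_c^\infty$ and then passing to the limit.

We now prove Lemma \ref{L:apriori}, starting with (b). We have
\[
(u_x)_t+f'(u)(u_x)_x+f''(u)u_x^2=\mu(u_x)_{xx}.
\]
Hence a lower bound $f''(u(x,t))\ge k(t)>0$ implies Oleinik's estimate $u_x\le1/\int_0^tk$. Taking $k=\kappa$ and using \eqref{E:semi} with $|U|\le\|h\|_{L^1}$, we get $|u|\le Ct^{-1/2}$. We may then take $k(t)=\max\{\kappa,1-Ct^{-1/2}\}$. Since $w_\xi=(1+t)u_x$, this proves (b). It also shows that $|w|\le C\tau^{-1/2}$ for $\tau\le1$.

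For (a), use \eqref{E:energy} with $z=0$ and $\omega=(1+\xi^2)^m$, and let $E=\int\omega w^2$. For $\tau\le1$ we get $E'\le C\tau^{-1/2}E$, so $E$ is bounded there. For $\tau\ge1$ the expression in braces is at most $-\frac12a\omega+C$, so
\[
E'\le-\tfrac12aE+C\|w\|_\infty\|w\|_{L^1}\le-\tfrac12aE+C.
\]
Thus $E\le C$. The bound on $W-H_\infty$ follows from the Cauchy--Schwarz inequality.

For (c), note that constants solve $U_t+f(U_x)=\mu U_{xx}$, which gives $U\ge-p/2$. Since $f(u)\ge\kappa u^2/2$, the function $e^{-\kappa U/2\mu}$ is a supersolution of the heat equation. Choose $y_0$ with $U(y_0,0)\le-p/2+\mu$. As $h\in L^2$, we have $U(y,0)\le-p/2+C\mu$ for $|y-y_0|\le\mu^2$. The heat kernel centered at $y_0$ gives this interval mass at least $c\mu^{3/2}(1+t)^{-1/2}$. Hence
\[
e^{-\kappa U(y_0,t)/2\mu}\ge c\mu^{3/2}e^{-\tau/2}e^{\kappa p/4\mu},
\]
and taking logarithms gives $U(y_0,t)\le-p/2+C\mu(\ell+\tau)$. \hfill$\Box$

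\begin{thebibliography}{99}

\bibitem{BW} M. Beck and C. E. Wayne, Using global invariant manifolds to understand metastability in the Burgers equation with small viscosity, \emph{SIAM J. Appl. Dyn. Syst.} 8 (2009), 1043--1065. Statements are quoted from arXiv:0810.0086.

\bibitem{Dafermos} C. M. Dafermos, \emph{Hyperbolic Conservation Laws in Continuum Physics}, 2nd ed., Springer, 2005.

\bibitem{Hopf} E. Hopf, The partial differential equation $u_t+uu_x=\mu u_{xx}$, \emph{Comm. Pure Appl. Math.} 3 (1950), 201--230.

\bibitem{Kato} M. Kato, Large time behavior of solutions to the generalized Burgers equations, \emph{Osaka J. Math.} 44 (2007), 923--943.

\bibitem{Kim} Y.-J. Kim, Potential comparison and asymptotics in scalar conservation laws without convexity, \emph{J. Differential Equations} 244 (2008), 40--51.

\bibitem{KN} Y.-J. Kim and W.-M. Ni, On the rate of convergence and asymptotic profile of solutions to the viscous Burgers equation, \emph{Indiana Univ. Math. J.} 51 (2002), 727--752.

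\bibitem{KT} Y.-J. Kim and A. E. Tzavaras, Diffusive N-waves and metastability in the Burgers equation, \emph{SIAM J. Math. Anal.} 33 (2001), 607--633.

\bibitem{Lax} P. D. Lax, Hyperbolic systems of conservation laws II, \emph{Comm. Pure Appl. Math.} 10 (1957), 537--566.

\bibitem{NT} H. Nessyahu and E. Tadmor, The convergence rate of approximate solutions for nonlinear scalar conservation laws, \emph{SIAM J. Numer. Anal.} 29 (1992), 1505--1519.

\bibitem{RV} C. Rohde and A. Viorel, The metastability phenomenon for a radiative gas model, arXiv:2610.35387 (2026).

\bibitem{TT} T. Tang and Z.-H. Teng, Viscosity methods for piecewise smooth solutions to scalar conservation laws, \emph{Math. Comp.} 66 (1997), 495--526.

\bibitem{Whitham} G. B. Whitham, \emph{Linear and Nonlinear Waves}, Wiley, 1974.

\end{thebibliography}

\end{document}
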